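# Permanent trapping and conserved entropy in alternating-feedback maps

Claude

*Autonomous unpublished manuscript*

## Abstract

In the alternating-feedback map of Chai and Kantz, the growth rate of a logistic population is driven, with coupling $a$, by an alternating sum of past population sizes. They describe periodic windows as transient attractors, with lifetimes that are finite but grow steeply as $a$ decreases. We prove that weak feedback produces permanent trapping. In a window of odd period the growth rate drifts at speed $a^2b(R)$, with $b$ explicit. Above band merging, every parameter interval on which the topological entropy varies contains a window where this drift has a stable zero. Hence the number of attracting periodic orbits tends to infinity as $a\to0$, and the mean lifetime is infinite for every sufficiently small $a\neq0$. With exponentially weak noise, the entropy of the instantaneous map stays close to its initial value for all time, except with exponentially small probability. Traps also exist for a general class of analytic families.

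## Introduction

A map that adjusts its own control parameter travels through its own bifurcation diagram. Self-adjusting logistic maps have been observed to migrate towards the boundary between chaos and periodicity [3, 4]. Rigorous theories of such fast–slow systems usually require uniformly hyperbolic fast dynamics [5, 6], or fast dynamics that does not depend on the slow variable [7]. Neither condition holds for a logistic map with feedback.

Chai and Kantz [1], continuing [2], proposed alternating feedback as a general source of long transients. In their account the parameter diffuses in chaotic regions, crosses periodic windows monotonically, and eventually escapes. They argue that the lifetime is finite for every $a\ne0$ and diverges as $a\to0$. Near $a=0.005$ they fit it by a power close to $a^{-45}$. Their Wiener limit is derived with the parameter held fixed, and their treatment of windows is approximate. This leaves open what the closed feedback loop does at small coupling, and we address that question here.

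First, we find the drift law in odd windows. The cancellation identified in [1] leaves a term of order $a^2$, whose direction is independent of the initial phase.

Second, we prove that this drift can reverse inside a window so as to point inwards from both sides. Such windows occur throughout the range of entropies in which nontrivial odd cycles exist.

Third, we show that these windows hold trajectories forever. The mean lifetime is therefore already infinite at nonzero coupling. This goes beyond every finite lifetime law and corrects the finiteness assertion of [1].

Fourth, we show that under extremely weak noise the same windows act as barriers. They prevent both macroscopic diffusion and escape.

The construction extends to other analytic families under three explicit nondegeneracy conditions. It uses second-order averaging [8], rescaling near a preperiodic critical point [9, 10], and laminar passages near a saddle-node [11, 12], all of which are classical. The new ingredients are the sign change in Proposition 2 and the formula (6) that transfers it to the feedback system.

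## 1 Theoretical Framework

With $R_n=r+y_n$, the model of [1] is
$$
x_{n+1}=F(x_n;R_n),\qquad R_{n+1}=R_n+(-1)^n a\,(x_n-\ell). \tag{1}
$$
Throughout, $F$ is real-analytic and $a\neq0$. Starting at an odd time is equivalent to replacing $a$ by $-a$.

For the logistic map, $F(x;R)=Rx(1-x)$ and $\ell\in[0,1]$. The lifetime $T$ is the first time at which $R_n>4$. We write $h(R)$ for the topological entropy of $F(\cdot\,;R)$. The band-merging parameter $R_b\approx3.6786$ is the one at which the third iterate of $1/2$ is the fixed point $1-1/R$.

A *window* is an open parameter interval carrying a continuous family of cycles $p_n(R)$, of period $L$ and multiplier $\lambda\in(-1,1)$. If $L$ is odd, the equations
$$
u_{n+1}+u_n=\ell-p_n,\qquad v_{n+1}+F_x(p_n;R)\,v_n=-F_R(p_n;R)\,u_n \tag{2}
$$
have unique $L$-periodic solutions. We define the *drift*
$$
b(R)=\frac1L\sum_{n=0}^{L-1}v_n .
$$
A *trap* is an interval $J=[R_-,R_+]$, inside an odd window, with $b(R_-)>0>b(R_+)$. This definition does not involve $a$.

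## 2 System Dynamics Analysis

### 2.1 Periodic $x$-Dynamics: Second-Order Drift in $y$

The feedback makes the growth rate oscillate by $(-1)^nau_n$, and the population responds by $(-1)^nav_n$. When this response is fed back, the two alternating signs multiply to one and a steady drift remains.

**Proposition 1.** *Let $J$ be a compact interval in a window of odd period $L$. There is $\eta>0$ such that the following holds for small $a$, for orbits with $R_0\in J$ and $|x_0-p_0(R_0)|\le\eta$.*

*(a) On bounded intervals of the time $t=a^2n$, and while it stays in $J$, $R_n$ is within $O(|a|)$ of the solution of $dR/dt=b(R)$.*

*(b) If $J$ is a trap, $R_n$ stays within $O(|a|)$ of $J$ forever, and the orbit converges to a periodic orbit of (1). At least one such orbit, of period $2L$, is asymptotically stable.*

The proof is in Appendix A. In particular, crossing an interval on which $b\ne0$ takes $a^{-2}\int dR/|b|+O(|a|^{-1})$ steps.

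**Example.** For the logistic fixed point, with $1<R<3$, equation (2) gives
$$
b(R)=\frac{(R-1)\,(1-1/R-\ell)}{2R^2(3-R)} .
$$
Thus the direction of the drift depends on $\ell$, which was regarded as immaterial in [1]. The only possible zero here is repelling, so this window contains no trap.

### 2.2 Periodic Windows: Reversal of the Drift

In suitable narrow windows, $b$ is asymptotically proportional to a function that depends on neither $F$ nor $\ell$. For an odd attracting cycle $(p_n)$ of $Q_c(x)=x^2+c$, let $w_n$ be the periodic solution of
$$
w_{n+1}=-2p_nw_n-1,\qquad\text{and put}\qquad \beta(c)=\frac1L\sum_{n=0}^{L-1}w_n . \tag{3}
$$
Up to sign, $\beta$ is the cycle's susceptibility function, in the sense of Ruelle [13], evaluated at $-1$.

**Proposition 2.** *Some odd window of $Q_c$ contains parameters $c_1<c_2$ with $\beta(c_1)>0>\beta(c_2)$. Another contains parameters $c_1<c_2$ with $\beta(c_1)<0<\beta(c_2)$.*

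The proof is in Appendices B and C. It uses cycles that spend a long time near the period-three saddle-node. This laminar phase makes $\beta$ positive at the centre of the window. At the period-doubling end $\beta$ has a pole, and the itinerary is chosen so that $\beta\to-\infty$ there.

### 2.3 Chaotic $x$-Dynamics: Density of Traps

**Theorem 1.** *For the logistic map and any $\ell\in[0,1]$, every subinterval of $(R_b,4)$ on which $h$ is not constant contains a trap. In particular, there are infinitely many disjoint traps, and they accumulate at $R=4$.*

The proof is in Appendix D. The bound $R_b$ cannot be lowered, because below it the only cycles of odd period are fixed points.

## 3 Survival and Lifetime

**Theorem 2.** *Consider the logistic model (1).*

*(a) The number of asymptotically stable periodic orbits tends to infinity as $a\to0$.*

*(b) Let $J'$ be a compact subset of the interior of a trap. There is $\kappa>0$ such that, for small $a$ and all $R_0\in J'$, every $x_0\in[0,1]$ outside a set of measure $e^{-\kappa/|a|}$ has $T=\infty$ and converges to a periodic orbit.*

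*(c) Let $\ell=1/2$ and $R_0=4$, and let $x_0$ be uniform in $(0,1)$. There is $a_0>0$ such that*
$$
\mathbb P(T=\infty)>0,\qquad\text{and hence}\qquad \mathbb E\,T=\infty,\qquad\text{for all }0<|a|<a_0 .
$$

Part (c) concerns the ensemble used for the survival curves in [1]. At small coupling these curves cannot have an exponential tail, since they tend to a positive limit.

To control the fate of most trajectories from an arbitrary starting point, we perturb the population equation:
$$
x_{n+1}=(R_n+\sigma\zeta_n)\,x_n(1-x_n). \tag{4}
$$
Here the $\zeta_n$ are independent and uniform on $[-1,1]$. The equation for $R_n$ is unchanged.

**Theorem 3.** *Let $\mathcal K\subset(R_b,4)$ be compact and let $\varepsilon>0$. There is $\kappa>0$ such that, for small $a$, for $e^{-\kappa/|a|}\le\sigma\le a^2$, and for every $x_0\in[0,1]$ and $R_0\in\mathcal K$,*
$$
\mathbb P\big(R_n<4\ \text{ and }\ |h(R_n)-h(R_0)|<\varepsilon\ \text{ for all }n\ge0\big)\ \ge\ 1-e^{-\kappa/|a|}.
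$$

Both theorems are proved in Appendix E.

Suppose that $h$ is not constant on any one-sided neighbourhood of $R_0$. Then Theorem 3 gives $\sup_n|y_n-y_0|\to0$ in probability as $a\to0$. A Wiener limit would instead give a displacement of order one after $a^{-2}$ steps. **In the presence of this noise, the diffusion found at frozen parameter does not survive the feedback on macroscopic scales.**

## 4 Generality of the trapping mechanism

Let $f=F(\cdot\,;R_*)$ have a fixed point $q$ with multiplier $|\mu|>1$. Suppose that $f$ has an orbit $(z_k)_{k\in\mathbb Z}$ such that:

- $z_0$ is a nondegenerate critical point, and no other $z_k$ is critical;
- $z_k=q$ for large $k$, and $z_k\to q$ as $k\to-\infty$.

Put
$$
u_k^*=\frac12\Big[\ell-q-\sum_{j\ge0}(-1)^j(z_{k+j}-q)+\sum_{j\ge1}(-1)^j(z_{k-j}-q)\Big].
$$
The following three series converge geometrically:
$$
\tau=\sum_{k\ge0}\frac{F_R(z_k;R_*)}{Df^k(z_1)},\qquad
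U=\sum_{k\ge0}\frac{(-1)^kF_R(z_k;R_*)\,u_k^*}{Df^k(z_1)},\qquad
V=\sum_{k\ge0}\frac{(-1)^k}{Df^k(z_{-k})}. \tag{5}
$$

**Theorem 4.** *If $\tau UV\ne0$, then infinitely many disjoint traps accumulate at $R_*$. Consequently, the number of asymptotically stable periodic orbits of (1) tends to infinity as $a\to0$.*

The proof is in Appendix C. It constructs affine parameter changes $R_m(c)$, whose images shrink to $R_*$, and numbers $\Lambda_m$ with $|\Lambda_m|\to\infty$. On every odd window of $Q_c$ they satisfy
$$
\frac{m}{\Lambda_m}\,b\big(R_m(c)\big)\longrightarrow UV\,\beta(c)\qquad(m\to\infty,\ m\text{ odd}). \tag{6}
$$

**Example.** Let $F=R\phi(x)$ and $\ell\in[0,1]$. Assume that $\phi$ is concave, that $\phi(0)=\phi(1)=0$, and that $\phi$ has a nondegenerate maximum at $z_0\le1/2$. The logistic and sine maps are of this form.

Take $R_*=1/\phi(z_0)$, so that $z_1=1$ and $z_2=q=0$, and follow the increasing branch backwards. Then $\tau=\phi(z_0)$ and $U=\phi(z_0)u_0^*$. The points $z_{-j}$ decrease to $0$, so $2u_0^*>\ell+1-2z_0\ge0$. Concavity gives $f'(z_{-j})>1$. Hence $V$ is an alternating series with decreasing terms, and $V>0$. Theorem 4 therefore applies.

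## 5 Conclusion

**Are the long transients transient?** At small coupling, a set of trajectories of positive measure never escapes. The cancellation in odd windows leaves a second-order drift, and the stable zeros of that drift produce true attractors.

**What role does stochasticity play?** Weak noise stabilizes the system. It prevents trajectories from following a chaotic repeller through a trap, and it thereby makes the entropy an approximate invariant for all time.

**What remains open?** Our thresholds on $a$ are not explicit, and the traps we construct have high period. We do not claim that they are resolved at the couplings simulated in [1]. We also do not know whether a version of Theorem 3 holds without noise, for typical initial conditions.

## Appendix

We use the following classical facts.

- **(F1)** The map $Q_c$ has at most one non-repelling cycle. Each superstable parameter lies in a window across which the multiplier runs monotonically through $(-1,1)$. A real 3-cycle exists exactly when $c\le-7/4$ [14, 15].
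- **(F2)** If the logistic critical orbit lands on a repelling fixed point $q$ after $s$ steps at $R=R_*$, then $F^s(1/2;R)-q(R)$ has a simple zero at $R_*$ [9].
- **(F3)** The entropy $h$ is continuous and nondecreasing, and $h(R_b)=\frac12\log2<h(R)<\log 2=h(4)$ on $(R_b,4)$. For such $R$, the logistic map is monotonically semiconjugate to the tent map of slope $e^{h(R)}$, with turning point mapped to turning point [15, 16]. Under this tent map every interval eventually covers the core, and iterates have horseshoes of entropy arbitrarily close to $h(R)$ [17].
- **(F4)** If a logistic map has an attracting cycle, the complement of its basin in $[0,1]$ is compact, uniformly expanding and of measure zero [15].

### A. PERIODIC $x$-DYNAMICS: DRIFT AND TRAPPING

Let $\Phi=(\Phi_1,\Phi_2)$ be the map given by $2L$ steps of (1), starting at an even time. Work on an interval slightly larger than $J$. Choose $\eta>0$ and $\theta<1$ so that $|\partial_x\Phi_1|\le\theta$ when $|x-p_0(R)|\le2\eta$ and $a$ is small.

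The equation $\Phi_1(X,R)=X$ has a unique solution $X(R)=p_0(R)+O(a)$ in this region, analytic in $(R,a)$. Put $g(R)=\Phi_2(X(R),R)-R$.

**The drift.** By (2), the $2L$-periodic sequence
$$
\hat x_n=p_n(\rho)+(-1)^nav_n(\rho),\qquad \hat R_n=\rho+(-1)^nau_n(\rho)
$$
satisfies (1) up to errors $O(a^2)$. Choose $\rho=R+O(a)$ so that $\hat R_0=R$. Then $X(R)=\hat x_0+O(a^2)$, and the orbit of $(X(R),R)$ satisfies $x_n=\hat x_n+O(a^2)$ for $n\le2L$. Since $L$ is odd, $\sum_{n<2L}(-1)^n(p_n-\ell)=0$. Hence
$$
g(R)=a\sum_{n<2L}(-1)^n(x_n-\ell)=2La^2b(R)+O(|a|^3).
$$
By analyticity, also $g'=O(a^2)$.

Write $e=x-X(R)$, and let $(\bar e,\bar R)$ be the image of $(e,R)$ under $\Phi$. After increasing $\theta<1$ slightly,
$$
\bar R-R=g(R)+O(|a||e|),\qquad |\bar e|\le\theta|e|+C|g(R)|. \tag{7}
$$
After $j$ applications of $\Phi$ we have $|e|\le\theta^j|e_0|+O(a^2)$. The next increment of $R$ is therefore $2La^2b(R)+O(|a|^3)+O(|a|\theta^j)$.

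The last errors sum to $O(|a|)$. Subtracting their partial sums gives a sequence $\tilde R_j$, within $O(|a|)$ of the true one, with
$$
\tilde R_{j+1}-\tilde R_j=2La^2b(\tilde R_j)+O(|a|^3).
$$
This is a perturbed Euler scheme, and Gronwall's inequality gives (a). In a trap the increments point inwards near both endpoints, so $\tilde R_j$ never leaves $J$.

Perturbations of size at most $a^2$ in the $x$-equation add $O(|a|^3)$ and $O(a^2)$ to the two relations in (7). Confinement therefore also holds for (4).

**Convergence.** Put $K=2C/(1-\theta)$. In the region $|e|\le K|g(R)|$, relation (7) gives
$$
\bar R-R=g(R)(1+O(a)),\qquad g(\bar R)=g(R)(1+O(a^2)),\qquad |\bar e|\le K|g(\bar R)|.
$$
This region is thus forward invariant, and in it $R$ moves monotonically without passing a zero of $g$. Outside it, $|\bar e|\le\frac{1+\theta}2|e|$ and $\bar R-R=O(|e|)$. In either case a confined orbit converges to a fixed point of $\Phi$.

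Finally, $g$ is analytic and $g(R_-)>0>g(R_+)$. It therefore has an isolated zero $R^s$ at which it passes from positive to negative. An orbit starting at distance $\delta$ from $(X(R^s),R^s)$ moves by $O(\delta)$ while it is outside the invariant region. Inside that region it moves towards $R^s$. This proves asymptotic stability. ∎

### B. A WINDOW IN WHICH $\beta$ CHANGES SIGN

Let $Q=Q_c$, with $c$ slightly above $-7/4$. Define
$$
H(t)=-Q^3(t),\qquad \gamma(t)=-1+2Q^2(t)-4Q(t)Q^2(t),\qquad \chi=\frac{\gamma}{1+H'} .
$$
Three steps of (3), starting at the point $-t$, send $w$ to $\gamma(t)-H'(t)w$. The fixed point of this affine map is $\chi(t)$.

Let $I\subset[0,0.7]$ be the interval of $t\ge0$ on which $Q(t)\le0\le Q^2(t)$. On $I$ the map $H$ is increasing. By (F1), $H(t)>t$ on $I$ when $c>-7/4$.

At $c=-7/4$, the only fixed point of $H$ in $I$ is $t_*\approx0.055$. The point $-t_*$ belongs to the parabolic 3-cycle, which consists of the roots of $x^3+\frac12x^2-\frac94x-\frac18$.

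**Step 1: convexity.** At $c=-7/4$,
$$
H'=\tfrac{147}8t-\tfrac{119}2t^3+42t^5-8t^7,\qquad \gamma=\tfrac{173}{16}-\tfrac{147}4t^2+23t^4-4t^6 .
$$
With $S=1+H'$, these polynomials satisfy on $[0,1/5]$
$$
1\le S<4.3,\quad S'>11,\quad S''\le0,\quad \gamma>9,\quad \gamma'\le0,\quad \gamma''>-74 .
$$
Hence $\chi>2$ and $\chi'<0$. Moreover,
$$
S^3\chi''=\gamma''S^2-2\gamma'S'S-\gamma S''S+2\gamma S'^2>-74(4.3)^2+18\cdot121>0 .
$$
For all nearby $c$, therefore, $H$ is convex on $[0,1/5]$, and $\chi$ is convex, decreasing and greater than $2$ there.

**Step 2: the windows.** Consider cycles of period $L=3N+M$, with $N$ even and $M$ odd, in which $p_1,\dots,p_{L-1}$ have the signs
$$
(-,+),\ (-,-,+)^{N-1},\ (-)^M. \tag{8}
$$
Put $t_k=|p_{3k}|$. Then $t_k\in I$ and $t_{k+1}=H(t_k)$ for $k<N$.

We also have $p_{3N}=\psi^M(p_0)$, where $\psi(y)=-\sqrt{y-c}$. The map $\psi^2$ sends $[-0.7,0.7]$ into $[-1.2,-0.4]$, and $\psi$ maps the latter interval into itself with $|\psi'|<0.7$. As $M\to\infty$ and $c\to-7/4$, it follows that, uniformly in $N$,
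$$
p_{3N}\to\tfrac12-\sqrt2,\qquad |DQ^M(p_{3N})|\to\infty .
$$
Taking successive square roots gives
$$
t_{N-1}\to0.343\ldots,\qquad t_{N-2}\to0.191\ldots,\qquad t_{N-3}\to0.135\ldots
$$
We can therefore fix $M$ and a neighbourhood of $-7/4$ such that every cycle of type (8) satisfies
$$
\begin{gathered}
t_{N-2}<\tfrac15,\qquad t_{N-2}-t_{N-3}>\tfrac1{20},\qquad |DQ^M(p_{3N})|>42,\\
H'(t_{N-2})>1,\qquad H'(t_{N-1})>4,\qquad \gamma(t_{N-1})<7 .
\end{gathered} \tag{9}
$$

To see that such cycles exist, put $\tilde H(t)=H(\min(t,1/2))$. At $c=-7/4$ we have $\tilde H^N(0)<t_*$. At any fixed nearby $c>-7/4$ we have $\tilde H^N(0)=H(1/2)\approx3/2$ for large $N$.

The intermediate value theorem gives parameters $c_N\to-7/4$ at which $\tilde H^N(0)=|\psi^M(0)|$. The earlier iterates lie below $1/2$, since otherwise all later ones would equal $H(1/2)$. Thus $0$ is periodic with signs (8).

By (F1), the windows around the $c_N$ are disjoint and avoid $-7/4$, so they also converge to $-7/4$. The signs (8) persist throughout each window, because the multiplier vanishes only at its centre.

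**Step 3: a formula for $\beta$.** Let $\hat w_n$ solve the recursion (3) with $\hat w_0=0$. Then $w_n=\hat w_n+(-1)^nDQ^n(p_0)w_0$, and periodicity gives $w_0=\hat w_L/(1+\lambda)$. Therefore
$$
L\beta=\sum_{n=1}^L\hat w_n-\frac{\lambda}{1+\lambda}\,\hat w_L\,\mathcal V,\qquad
\mathcal V=\sum_{n=1}^{L}\frac{(-1)^{L-n}}{DQ^{L-n}(p_n)} . \tag{10}
$$
At the centre, where $\lambda=0$, the second term is absent.

**Step 4: $\hat w_L\le-1$.** Put
$$
d_k=H'(t_k),\quad s_k=t_{k+1}-t_k,\quad \epsilon_k=\chi(t_k)-\chi(t_{k+1}),\quad \omega_k=\hat w_{3k}-\chi(t_k).
$$
Then $\hat w_{3k+3}=\gamma(t_k)-d_k\hat w_{3k}$. This holds for $k=0$ whatever the sign of $p_0$, since $\hat w_0=0$. It follows that
$$
\omega_0<0,\qquad \omega_{k+1}=-d_k\omega_k+\epsilon_k .
$$
For $k\le N-3$, Step 1 gives $\epsilon_k>0$ and
$$
d_ks_k\le s_{k+1}\le d_{k+1}s_k . \tag{11}
$$
For $k\le N-4$, convexity of $\chi$ gives $\epsilon_{k+1}/s_{k+1}\le\epsilon_k/s_k$. Thus $\epsilon_{k+1}\le d_{k+1}\epsilon_k$, and
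$$
\omega_{k+2}=d_{k+1}d_k\omega_k-(d_{k+1}\epsilon_k-\epsilon_{k+1})\le d_{k+1}d_k\omega_k .
$$
By induction, $\omega_k\le0$ for even $k\le N-2$, and $\omega_k\ge0$ for odd $k\le N-3$. The last display then bounds the odd-indexed terms, and the one-step recursion bounds the even-indexed terms. Together with (11), this gives
$$
|\omega_k|\le\omega_1d_1\cdots d_{k-1}\le\omega_1s_k/s_1\qquad(1\le k\le N-2). \tag{12}
$$

Since $N$ is even, $\omega_{N-2}\le0$. Hence $\hat w_{3N-3}\ge\chi(t_{N-2})>2$, and (9) gives $\hat w_{3N}<7-4\cdot2<0$. All remaining points $p_{3N},\dots,p_{L-1}$ are negative, so $\hat w_{n+1}=2|p_n|\hat w_n-1$ from then on. Thus $\hat w_L\le-1$.

**Step 5: $\mathcal V\ge1/2$.** The terms of $\mathcal V$ with $n\ge3N$ are positive, and the last one equals $1$.

For $1\le k\le N$ we have $|2p_{3k-2}|>1$ and $|2p_{3k-1}|>1$. The remaining terms therefore have total modulus at most
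$$
\frac{3}{|DQ^M(p_{3N})|}\sum_{k=1}^{N}\frac1{d_k\cdots d_{N-1}} .
$$
By (9), the last three summands are at most $1$. By (9) and (11), the others are at most $s_{k-1}/s_{N-3}$, and their sum is at most $(1/5)/(1/20)=4$. The total modulus is thus less than $21/42$.

Steps 4 and 5, inserted in (10), show that $\beta\to-\infty$ as $\lambda\to-1$ in each of these windows.

**Step 6: the centre.** Here $t_0=0$, so $s_1$ is bounded below and $\omega_1$ is bounded. By (12), $\sum_k|\omega_k|$ is bounded independently of $N$.

Outside any neighbourhood of $t_*$, the difference $H(t)-t$ is bounded below for large $N$. Consequently, for any given tolerance, all but boundedly many of the pairs $(t_k,\hat w_{3k})$ lie within that tolerance of $(t_*,\chi(t_*))$. The corresponding sums of three consecutive $\hat w_n$ approach the sum of the periodic solution of (3) over the parabolic 3-cycle.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the three numbers $2p_j$ on that cycle. Solving (3) gives the sum as $(-3+e_1-e_2)/(1+e_3)$. The cubic above gives $(e_1,e_2,e_3)=(-1,-9,1)$, so the sum is $5/2$.

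All remaining terms are bounded, because $M$ is fixed. Therefore
$$
L\beta(c_N)=\tfrac52N+o(N)>0 .
$$
For large even $N$, the function $\beta$ thus takes both signs in one odd window. ∎

### C. TRANSFER TO A GENERAL FAMILY

**Rescaling.** We recall the classical construction [9, 10], since we need its constants. Assume $\tau\neq0$. Let $q(R)$, $\mu(R)$ and $z(R)$ be the continuations of $q$, $\mu$ and $z_0$. Let $\varphi_R$ be the linearizing coordinate at $q(R)$, analytic in $R$ and with derivative $1$ there.

Fix $s$ such that $z_s=q$ and such that $z_{-k}$ lies in the linearization domain for all $k\ge s$. Put $D=Df^{s-1}(z_1)$. The chain rule, with $q'(R_*)=F_R(q;R_*)/(1-\mu)$, gives
$$
\partial_R\big[F^s(z(R);R)-q(R)\big]_{R_*}=D\tau . \tag{13}
$$
Writing $t=x-z(R)$ and $\varrho=R-R_*$, we obtain
$$
\varphi_R(F^s(x;R))=D\Big[\tau\varrho+O(\varrho^2)+t^2\big(\tfrac12f''(z_0)+O(|t|+|\varrho|)\big)\Big].
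$$
The map $F^s\circ\varphi_R^{-1}$ takes a point $Y(R)$ near $\varphi_{R_*}(z_{-s})$ to $z(R)$. Let $E\ne0$ be its derivative there at $R=R_*$. For $m=2s+n$, put $\Lambda_m=E\mu^nD$.

When $\varrho=O(|\mu|^{-n})$, we have $\mu(R)^n/\mu^n\to1$. In this range the function $\mu(R)^n\varphi_R(F^s(z(R);R))-Y(R)$ has derivative $\mu^nD\tau(1+o(1))$. It therefore has a zero $R_m^0=R_*+O(|\mu|^{-n})$. In the coordinates
$$
x=z(R)+\frac{2\xi}{f''(z_0)\Lambda_m},\qquad R=R_m(c)=R_m^0+\frac{2c}{f''(z_0)\,\tau\Lambda_m^2}, \tag{14}
$$
the map $F^m$ becomes $\xi\mapsto\xi^2+c+o(1)$. The convergence is uniform on compact complex sets, so it also holds for derivatives.

Let $c$ range over a compact interval in a window of $Q_c$, with cycle $(\xi_j)$ of odd period $L'$. For large odd $m$, the implicit function theorem gives a continuous family of attracting cycles $(p_n)$ of $F$, of odd period $L=mL'$. Index them so that $p_{jm}$ corresponds to $\xi_j$. The linearization shows the following.

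- For each fixed $k\in\mathbb Z$, $p_{jm+k}\to z_k$.
- The distance $|p_n-q(R)|$ decays geometrically, uniformly in $m$, with the distance from $n$ to $m\mathbb Z$.
- Derivatives along orbit segments that avoid the points $p_{jm}$ grow uniformly exponentially.
- $DF^m(p_{jm})\to2\xi_j$ and $DF^{m-1}(p_{jm+1})/\Lambda_m\to1$.

**Proof of (6).** The first equation in (2) has the solution
$$
u_n=\tfrac12(\ell-q(R))-\tfrac12\sum_{k=0}^{L-1}(-1)^k(p_{n+k}-q(R)).
$$
This is bounded uniformly in $m$. Take $n=jm+k$ with $k$ fixed. The sum contains $L'-1$ complete passages near $z_0$, with alternating signs, and these cancel in pairs in the limit. The two ends of the sum give $u_{jm+k}\to u_k^*$.

Since $m$ is odd, iterating the second equation in (2) gives
$$
v_{(j+1)m}=-DF^m(p_{jm})\,v_{jm}-DF^{m-1}(p_{jm+1})\sum_{k=0}^{m-1}\frac{(-1)^kF_R(p_{jm+k};R)\,u_{jm+k}}{DF^k(p_{jm+1})}.
$$
By dominated convergence the sum tends to $U$. After division by $\Lambda_m$, these $L'$ linear equations converge to (3) with forcing $-U$ in place of $-1$. The limiting system is nonsingular, so $v_{jm}/\Lambda_m\to Uw_j$.

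Solving the same recursion backwards gives, uniformly for $0\le k<m$,
$$
v_{jm-k}=\frac{(-1)^kv_{jm}}{DF^k(p_{jm-k})}+O(1).
$$
The sum over this block is $(V+o(1))v_{jm}+O(m)$. Summing over $j$ and dividing by $L'\Lambda_m$ proves (6).

The argument used only the boundedness and convergence of the $u_n$. It therefore also applies to $F=Q_c$ with $u_n\equiv u_k^*\equiv1$, in which case $b$ is replaced by $\beta$.

**Completion of Proposition 2.** Apply this last version at $c=-2$, with $z_0=0$, $z_1=-2$, $q=2$ and the positive backward orbit of $0$. Then
$$
f''=2,\qquad \tau=\tfrac23,\qquad U=\tfrac65,\qquad \Lambda_m<0 .
$$
Also $V>0$, since it is an alternating series with decreasing terms. Thus (14) preserves the order of parameters, while (6) reverses the sign of $\beta$. The window of Appendix B therefore has a copy in which the sign change runs the opposite way. ∎

**Proof of Theorem 4.** For each large odd $m$, apply (6) to the two intervals $[c_1,c_2]$ of Proposition 2. Both are mapped with the same orientation, and on both $\beta$ is multiplied by the same nonzero factor. Hence one of the two images is a trap.

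These traps shrink to $R_*$. They do not contain $R_*$, since $R_m^0-R_*$ has exact order $|\Lambda_m|^{-1}$. We can therefore choose infinitely many disjoint ones. Proposition 1 applies to any finite number of them once $a$ is small enough. ∎

### D. DENSITY OF TRAPS IN THE LOGISTIC FAMILY

Let $R\in(R_b,4)$, and write $f=F(\cdot\,;R)$, $q=1-1/R$ and $z_k=f^k(1/2)$ for $k\ge0$. Then $z_2<1/2<q<z_1$ and $z_3<q$.

The inverse branches of $f$ are $\psi_\pm(y)=\frac12\pm\sqrt{\frac14-y/R}$. The map $\psi_+$ sends $(z_2,z_1)$ into itself, and $\psi_+\psi_-$ sends $(z_3,z_1)$ into itself. Apply the Schwarz lemma on the complex plane with the rest of the real axis removed. It shows that their iterates converge exponentially, and uniformly on compact sets. The limits are, respectively, $q$ and the upper point of the 2-cycle $q_-<q_+$.

**Step 1: the critical orbit lands on $q$ in every interval where $h$ varies.** Let $\nu_n(R)$ be the number of solutions of $f^n(x)=q$ in $[0,1]$. We claim that
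$$
\limsup_{n\to\infty}\tfrac1n\log\nu_n(R)=h(R).
$$
The upper bound holds because each lap of $f^n$ contains at most one solution.

For the lower bound, use the semiconjugacy in (F3). The fibre over the interior fixed point of the tent map is an invariant compact interval in $(1/2,z_1)$. Each of its points satisfies $x=\psi_+^n(f^n(x))\to q$, so the fibre is $\{q\}$. Hence $\nu_n$ is at least the corresponding count for the tent map. Every horseshoe interval of the tent map contains a preimage of its interior fixed point, and the lower bound follows from (F3).

Suppose that the critical orbit misses $q$ throughout a parameter interval. Then all solutions of $f^n(x)=q$ are simple and lie in $(0,1)$. Thus every $\nu_n$ is constant on that interval, and so is $h$.

An interval on which $h$ varies therefore has an interior point $R_*$ at which the critical orbit lands on $q$. By (F2) and (13), $\tau\ne0$ there.

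**Step 2: choice of the backward orbit.** Starting from $z_0=1/2$, apply $\psi_+$ exactly $N_1$ times, then $\psi_+\psi_-$ exactly $N_2$ times, and then $\psi_+$ forever. For large $N_1$ and $N_2$ this defines an orbit with $z_{-k}\to q$. None of its other points is critical, because $z_0$ is not periodic.

On the right branch $f'<0$. The terms of $V$ with $k\le N_1$ are therefore positive, and the first equals $1$. By the exponential convergence above, the remaining terms have total modulus at most $C/|Df^{N_1}(z_{-N_1})|$, with $C$ independent of $N_1$ and $N_2$. Fix $N_1$ so large that $V>1/2$.

Put $\Sigma=\sum_{j\ge1}(-1)^j(z_{-j}-q)$. For $k\ge0$, the quantity $u_k^*$ depends on the backward orbit only through the additive term $(-1)^k\Sigma/2$. Hence
$$
U=U_0+\tfrac12\tau\Sigma,
$$
where $U_0$ depends only on $\ell$ and the forward orbit. The middle stage of the construction gives $|\Sigma|=N_2(q_+-q_-)+O(1)$. Thus $U\ne0$ for large $N_2$, and Theorem 4 gives traps arbitrarily close to $R_*$.

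By (F3), $h$ varies on every interval $(4-\varepsilon,4)$. This completes the proof of Theorem 1. ∎

### E. CAPTURE AND SURVIVAL

We call an orbit *captured* once, at an even time, it satisfies the hypotheses of Proposition 1 in a trap.

**Lemma.** *Let $R^\circ$ be an interior point of a logistic trap. There is $\kappa_1>0$ such that the following holds for $R_0$ in a fixed neighbourhood of $R^\circ$ and for small $a$. For every fixed noise sequence in (4) with $0\le\sigma\le a^2$, the set of $x_0\in[0,1]$ that are not captured by this trap has measure at most $e^{-\kappa_1/|a|}$.*

*Proof.* Let $f=F(\cdot\,;R^\circ)$, and let $\Gamma$ be the complement of the basin of its attracting cycle. By (F4), there is $\rho>0$ with the following property. For every $k$, each $x\in\Gamma$ has an open neighbourhood that $f^k$ maps diffeomorphically onto an interval of length $\rho$. The distortion is bounded, and the length of the neighbourhood is exponentially small in $k$.

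Choose a finite subcover $\{I_i\}$ of $\Gamma$ with multiplicity at most two, and put $m_i=\inf_{I_i}|Df^k|$. Then
$$
\sum_i m_i^{-1}\le C\,\Big|\bigcup_iI_i\Big|\longrightarrow0\qquad(k\to\infty),
$$
since $\Gamma$ is compact and has measure zero. Fix $k$ so that $\sum_im_i^{-1}\le1/4$.

The set $[0,1]\setminus\bigcup_iI_i$ is a compact subset of the basin. If $|R-R^\circ|\le\varepsilon_1$, with $\varepsilon_1$ and $a$ small, its points are captured within a bounded time. Capture can be arranged at an even time because the period is odd.

Over $I_i$, the derivative of $k$ steps of the coupled system has the form
$$
\begin{pmatrix}A&O(1)\\O(a)&1+O(a)\end{pmatrix},\qquad |A|\ge\tfrac34m_i\ge3 .
$$
For a suitable constant $C_1$, it takes graphs over the $x$-axis of slope at most $C_1|a|$ to graphs of the same kind. It expands their $x$-coordinate by at least $m_i/2$.

Each step changes $R$ by at most $|a|$. If $|R_0-R^\circ|\le\varepsilon_1/2$, these statements therefore hold for $j=\lfloor\varepsilon_1/(2k|a|)\rfloor$ blocks of $k$ steps. An orbit that is not captured must start every block in some $I_i$.

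By induction, the initial points following a given sequence $I_{i_1},\dots,I_{i_j}$ form an interval. This interval has length at most $\prod_l2/m_{i_l}$. The total measure is at most $(\sum_i2/m_i)^j\le2^{-j}$. ∎

**Proof of Theorem 2.** Part (a) follows from Theorem 1 and Proposition 1. Part (b) follows from the Lemma with $\sigma=0$, compactness of $J'$, and Proposition 1.

For (c), take small intervals $I_\pm$ of equal length, centred at the period-two points $(5\pm\sqrt5)/8$ of $F(\cdot\,;4)$. The derivatives at these points have moduli $\sqrt5\pm1$. Hence there is $\varepsilon_2>0$ such that, for $R\in[4-\varepsilon_2,4]$ and $x\in I_\pm$,
$$
|F_x|\ge1.2,\qquad |x-\tfrac12|\ge0.1,
$$
and each interval is mapped over the other with a uniform margin. By Theorem 1, choose a trap in $(4-\varepsilon_2,4)$, with an interior point $R^\circ$.

Under one step of (1), a graph over $I_\pm$ of slope at most $20|a|$ has an image of slope at most
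$$
\frac{21|a|}{1.2-5|a|}\le20|a| .
$$
This image contains a graph over all of $I_\mp$.

Start with $I_-\times\{4\}$ if $a>0$, and with $I_+\times\{4\}$ if $a<0$. Along the successive graphs, every step lowers $R$ by between $0.1|a|$ and $|a|$. We therefore reach a graph over $I_+$ or $I_-$ whose height is $R^\circ+O(a)$, without ever exceeding $R=4$.

By (F4), both $I_+$ and $I_-$ contain open intervals whose closures lie in the basin at $R^\circ$. For small $a$, the part of the graph over such an interval is captured. Its preimage is a nonempty open set of initial points $x_0$, and all of them have $T=\infty$. ∎

**Proof of Theorem 3.** We first show that a trap in $(R_b,4)$ is a barrier. Let $R^\circ$ be an interior point, and let $n_1$ be the first time at which $R_n$ reaches or passes $R^\circ$. Let $n_2$ be the first time $n\ge n_1$ with $x_n\in[0.1,0.9]$.

For $n_1<n<n_2$ we have $x_n<0.1$. Also $x_{n+1}\ge3x_n$ at these times, as long as $R_n$ is near $R^\circ$. The sum of these $x_n$ is therefore bounded, and the terms $(-1)^n\ell$ cancel in pairs. By induction,
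$$
R_n=R^\circ+O(a)\qquad\text{for } n_1\le n\le n_2+1 .
$$
If $n_2=\infty$, this holds for all $n\ge n_1$.

If $n_2<\infty$, condition on the orbit up to time $n_2$. Then $R_{n_2+1}$ is determined, and $x_{n_2+1}$ has density at most $1/(0.18\,\sigma)$. Condition also on the later noise variables, which are independent of $x_{n_2+1}$. By the Lemma, the probability of avoiding capture is at most
$$
6\,\sigma^{-1}e^{-\kappa_1/|a|}.
$$
By Appendix A, a captured orbit stays within $O(|a|)$ of the trap forever. The same bound thus applies to the probability of ever passing beyond the trap by more than $O(|a|)$.

By Theorem 1 and (F3), every $R_0\in\mathcal K$ lies strictly between two traps in $(R_b,4)$ on which $|h-h(R_0)|<\varepsilon/2$. By compactness, finitely many pairs of traps suffice for all of $\mathcal K$. Let $\kappa$ be one third of the smallest of their constants $\kappa_1$.

For $\sigma\ge e^{-\kappa/|a|}$ and small $a$, the probability of passing either barrier is at most $12e^{-2\kappa/|a|}\le e^{-\kappa/|a|}$. Outside this event, $R_n<4$ and $|h(R_n)-h(R_0)|<\varepsilon$ for all $n$, by monotonicity and continuity of $h$. ∎

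## References

1. M. Chai and H. Kantz, A general feedback mechanism unifying stochasticity, long transients, and resilience, arXiv:2610.21834 (2026).
2. M. Chai and H. Kantz, A conceptual predator-prey model with super-long transients, arXiv:2406.08163 (2024).
3. P. Melby, J. Kaidel, N. Weber and A. Hübler, Adaptation to the edge of chaos in the self-adjusting logistic map, *Phys. Rev. Lett.* **84**, 5991 (2000).
4. M. Baym and A. W. Hübler, Conserved quantities and adaptation to the edge of chaos, *Phys. Rev. E* **73** (2006).
5. Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, arXiv:0710.2405.
6. J. De Simoi and C. Liverani, Statistical properties of mostly contracting fast-slow partially hyperbolic systems, *Invent. Math.* **206** (2016).
7. A. Korepanov, Z. Kosloff and I. Melbourne, Averaging and rates of averaging for uniform families of deterministic fast-slow skew product systems, arXiv:1509.06772.
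8. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).
9. A. Douady and J. H. Hubbard, On the dynamics of polynomial-like mappings, *Ann. Sci. Éc. Norm. Supér.* **18**, 287 (1985).
10. J.-P. Eckmann and H. Epstein, Scaling of Mandelbrot sets generated by critical point preperiodicity, *Commun. Math. Phys.* **101**, 283 (1985).
11. Y. Pomeau and P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, *Commun. Math. Phys.* **74**, 189 (1980).
12. A. J. Homburg and T. Young, Jacobson's theorem near saddle-node bifurcations, arXiv:math/0105249.
13. D. Ruelle, Differentiating the absolutely continuous invariant measure of an interval map $f$ with respect to $f$, *Commun. Math. Phys.* **258**, 445 (2005).
14. A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes* (Publ. Math. Orsay, 1984–85).
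15. W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
16. J. Milnor and W. Thurston, On iterated maps of the interval, *Lecture Notes in Math.* **1342**, 465 (1988).
17. M. Misiurewicz, Horseshoes for mappings of the interval, *Bull. Acad. Polon. Sci. Sér. Sci. Math.* **27**, 167 (1979).
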